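\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\HF}{\mathbf H_F}
\newcommand{\DF}{\mathbf D_F}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ttt}{\mathtt t}
\newcommand{\bbb}{\mathtt b}
\newcommand{\fS}{\mathfrak S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}

\title[The Bernstein decomposition]{On the Bernstein decomposition of the formal affine Hecke algebra}
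\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the formal affine Hecke algebra of every formal group law is the tensor product of the formal group algebra and a subalgebra deforming the group ring of the Weyl group, provided that the bad primes and the torsion index are invertible. This condition is empty for $GL_l$ and $SL_l$, and it is necessary for the universal formal group law. We obtain a canonical finite Hecke algebra for each formal group law. It is symmetric, and its Schur elements are the classical ones with $q$-integers replaced by $n$-series. In finite height at least two it is in general not an Iwahori--Hecke deformation.
\end{abstract}

\maketitle

\section{Introduction}

A formal group law $F$ over a commutative ring $R$ and a root datum with lattice $\La$ and Weyl group $W$ determine the formal group algebra $S=R\ps{\La}_F$ of \cite{CPZ}. The formal affine Hecke algebra $\HF$ is generated by $S$, a parameter $z=x_\gamma$ and Demazure--Lusztig elements $T_i$. It was introduced in \cite{HMSZ}. We use the version of Zhao and Zhong \cite{ZZ}, who identified it, under suitable hypotheses, with the equivariant oriented cohomology of the Steinberg variety. The multiplicative, additive and elliptic laws give completions of the affine Hecke algebra, of its graded version \cite{Lus}, and of the elliptic Hecke algebra of \cite{GKV}.

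The classical theory rests on Bernstein's decomposition: the affine Hecke algebra is the tensor product of a commutative subalgebra and the finite Iwahori--Hecke algebra. For general $F$ the second factor has been missing. Bressler and Evens \cite{BE} showed that the Demazure operators satisfy the braid relations only for additive and multiplicative laws, and the $T_i$ in general satisfy them only up to lower terms. Zhong \cite{Zh} proved that the products $T_{I_w}$ along reduced sequences are nevertheless a basis over the formal group algebra (suitably localized, for the version of \cite{HMSZ}). The structure constants of this basis are functions on the formal torus, so its span over the ring of scalars $R\ps z$ need not be a subalgebra. To our knowledge, a subalgebra of rank $|W|$ deforming $R[W]$ was known only for laws that become additive or multiplicative after a change of coordinate, for instance when $R\supseteq\Q$. (The Hecke algebras attached to hyperbolic laws in \cite{CZZ2} and \cite{Le} are different objects. They lie in the formal affine Demazure algebra and do not involve $z$.)

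In this paper we construct the missing factor. We call an $R\ps z$-subalgebra $H\subseteq\HF$ a finite Hecke subalgebra if it has a basis that reduces to $W$ modulo $z$. Multiplication then gives
$$S\ps z\otimes_{R\ps z}H\cong \HF .$$
Let $\bbb$ be the product of the primes that are bad for the root system or divide the torsion index. We prove in Theorem \ref{thm:main} that if $\bbb$ is invertible in $R$, then a finite Hecke subalgebra exists for every $F$. Under mild further hypotheses it is unique up to conjugation, and this defines a canonical algebra $H_F(W)$. For $GL_l$ and $SL_l$ we have $\bbb=1$, so the decomposition holds over the Lazard ring $\LL$ itself. In Theorem \ref{thm:converse} we prove that the hypothesis is sharp for every root datum: if $A\subseteq\Q$ is a subring, the universal law over $\LL\otimes A$ admits a finite Hecke subalgebra if and only if $\bbb\in A^\times$.

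We also study the algebra $H_F(W)$. It is symmetric, and its Schur elements are obtained from those of the Iwahori--Hecke algebra by replacing $1+q+\dots+q^{n-1}$ with $(n\cdot_Fz)/z$ (Theorem \ref{thm:schur}). Such analogues of $q$-integers were studied in another context in \cite{DM}. For $GL_l$ the algebra is an explicit quotient of $\HF$ (Proposition \ref{prop:ev}). In characteristic $p$, the algebra $H_F(\fS_{p^2})$ determines the height of a law of finite height, so these algebras form an infinite family of distinct deformations of the group algebra (Corollary \ref{cor:height}). In particular the decomposition cannot in general be obtained by correcting the $T_i$ so that they satisfy the Hecke relations (Corollary \ref{cor:braid}). We also obtain an analogue of Macdonald's formula for the Poincar\'e polynomial for every $F$ (Proposition \ref{prop:mac}).

The idea of the construction is as follows. The universal law becomes multiplicative over $K_*(MU)$, where the Iwahori--Hecke algebra is available. By the Hattori--Stong theorem, $K_*(MU)/\LL$ is torsion free. The obstructions to conjugating the Iwahori--Hecke algebra to a subalgebra defined over $\LL$ lie in the first cohomology of $W$. At the primes not dividing $\bbb$ they can be computed in permutation modules with torsion-free coefficients, so they vanish. The order-by-order argument is the usual one of deformation theory \cite{Ge}. The converse uses Lubin--Tate laws of large height.

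Section 2 contains the definitions. In Section 3 we prove the conjugacy and descent lemmas and treat the multiplicative case, and in Section 4 we prove the structure theorem. Section 5 is devoted to the algebra $H_F(W)$, and Section 6 to Macdonald's formula and the converse.

\section{Formal affine Hecke algebra and finite Hecke subalgebras}

We fix a root datum $\Sigma\hookrightarrow\La^\vee$ as in \cite[\S2]{CZZ}, but we do not assume it semisimple. Let $\al_i$ be the simple roots, $s_i$ the simple reflections, $\Sigma_\pm$ the sets of positive and negative roots, $w_0$ the longest element and $N=|\Sigma_+|$. Let $\La_r$ be the root lattice and $\La_w$ the dual of the coroot lattice, so that there is a natural map $\La\to\La_w$.

The \textit{torsion index} $\ttt$ is the positive generator of the image of
$$\partial:\operatorname{Sym}^N(\La)\to\Z,\qquad \partial(f)=\sum_{w\in W}w\Big(f\Big/\prod_{\al\in\Sigma_+}\al\Big).$$
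By \cite{Dem}, a prime divides $\ttt$ exactly when it divides the order of the cokernel of $\La\to\La_w$ or is a torsion prime of an irreducible component.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
Type & $A_l$ & $C_{l\ge2}$ & $B_{l\ge3},D_{l\ge4}$ & $G_2$ & $F_4,E_6,E_7$ & $E_8$\\ \hline
Torsion primes & none & none & $2$ & $2$ & $2,3$ & $2,3,5$\\
Bad primes & none & $2$ & $2$ & $2,3$ & $2,3$ & $2,3,5$
\end{tabular}
\end{center}
We write $\bbb$ for the product of the primes that are bad or divide $\ttt$.

Let $F$ be a one-dimensional commutative formal group law (FGL) over $R$. The formal group algebra $S=R\ps\La_F$ contains elements $x_\la$, $\la\in\La$, with $x_{\la+\mu}=x_\la+_Fx_\mu$. It is the power series ring in the $x_\la$ for $\la$ in any basis of $\La$ \cite{CPZ}. If $R$ is an algebra over a subring $A\subseteq\Q$, then the series $a\cdot_Fx$ is defined for all $a\in A$. In that case the same statements hold for $\La_A=\La\otimes A$, and $S$ is functorial in the $A$-module $\La_A$.

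As in \cite{Zh}, we always assume that the $x_\al$, $\al\in\Sigma$, are not zero divisors. This holds if $R$ is torsion free or if all roots are primitive in $\La$. Let $Q=S[x_\al^{-1}\mid\al\in\Sigma]$, and let $S_W\subseteq Q_W$ be the twisted group rings, with basis $\{\de_w\}$ and $\de_wf=w(f)\de_w$. Put $x_i=x_{\al_i}$, $\de_i=\de_{s_i}$ and $X_i=x_i^{-1}(1-\de_i)$. We fix a reduced sequence $I_w$ for each $w\in W$, and use it as a subscript for the corresponding products.

The formal affine Demazure algebra $\DF$ is generated by $S$ and the $X_i$. It acts on $S$, and it is a free left $S$-module with basis $\{X_{I_w}\}$ by \cite[Proposition 7.7]{CZZ}. (The result for $\La$ follows from the one for $\La_r$, by mapping the relations.) In $Q_W\ps z$ we define
$$\zeta_\al=\frac{x_\al-z}{x_\al},\qquad T_i=\de_i+zX_i=1+\zeta_{\al_i}(\de_i-1).$$

\begin{definition}[\cite{ZZ}]
The \textit{formal affine Hecke algebra} $\HF$ is the subalgebra of $\DF\ps z$ generated by $S\ps z$ and the $T_i$.
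\end{definition}

The next statement is the basis theorem of \cite{Zh} and \cite{ZZ}. We include a proof in our generality, using the vanishing conditions of \cite{GKV}.

\begin{prop}\label{prop:pbw}
The elements $T_{I_w}$ form a basis of $\HF$ as a left $S\ps z$-module. In particular $\HF$ is $z$-adically complete and $\HF/z\HF=S_W$.
\end{prop}
\begin{proof}
Put $\Sigma(w)=\Sigma_+\cap w\Sigma_-$. The element $T_{I_w}$ involves only $\de_v$ with $v\le w$, and its $\de_w$-coefficient is $\prod_{\al\in\Sigma(w)}\zeta_\al$. This gives linear independence. Since $T_if-s_i(f)T_i\in S\ps z$ for $f\in S\ps z$, it remains to express products of the $T_i$ in terms of the $T_{I_w}$. We may therefore assume $R=\LL$, so that $S$ is a domain.

Let $h=\sum h_w\de_w\in\HF$. Then $h_w$ vanishes at $z=x_\al$ for all $\al\in\Sigma(w)$. Indeed, this property is preserved by right multiplication by $S\ps z$, and also by $T_i$, because
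$$(hT_i)_w=h_w\,z/x_{w\al_i}+h_{ws_i}\,\zeta_{-w\al_i},\qquad \Sigma(w)\subseteq\Sigma(ws_i)\cup\{-w\al_i\}.$$
Write $h=\sum c_wX_{I_w}$ with $c_w\in S\ps z$, and take $w$ of maximal length with $c_w\ne0$. Then $c_w=\pm h_w\prod_{\al\in\Sigma(w)}x_\al$. The $x_\al$ are distinct, so $c_w$ is divisible by $\prod_{\al\in\Sigma(w)}(x_\al-z)$. We subtract a multiple of $T_{I_w}$ to remove this term and conclude by induction.
\end{proof}

\begin{definition}
A \textit{finite Hecke subalgebra} is an $R\ps z$-subalgebra $H\subseteq\HF$ having an $R\ps z$-basis $\{E_w\}_{w\in W}$ with $E_w\equiv\de_w\bmod z$.
\end{definition}

Bases of such subalgebras will always be chosen in this way. By completeness, any lifts of the $\de_w$ form a basis of $\HF$ as a left and as a right $S\ps z$-module. Hence $S\ps z\otimes_{R\ps z}H\to\HF$ is bijective, and so is the map with the factors reversed. For a ring map $R\to R'$, the images of the $E_w$ span a finite Hecke subalgebra over $R'$.

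\begin{remark}
The generators used in \cite{HMSZ} and \cite{Zh} have the form $\mu+(\vartheta(x_i)-\mu x_i)X_i$ with $\mu\in R\ps z^\times$. Suppose that $\kappa^F=0$ or that $a_{11}$ is invertible, in the notation of \cite{Zh}. These are the cases in which no localization occurs there. Then $\vartheta(x)\in zR\ps{x,z}$, so $\vartheta(x)-\mu x$ is a unit times $z'-x$ for some $z'\in zR\ps z$. That algebra is thus the base change of $\HF$ along $z\mapsto z'$, and our existence theorem applies to it.
\end{remark}

\section{Conjugacy and descent}

In this section we compare finite Hecke subalgebras order by order in $z$. The group $W$ acts on $S_W$ by conjugation. For a $W$-stable additive subgroup $V\subseteq S$ we put $V_W=\bigoplus_wV\de_w$. A bar denotes reduction modulo $z$.

\begin{lemma}\label{lem:step}
Let $\{E'_w\}$ be a basis of a finite Hecke subalgebra, and write $E'_w=E_w+z^kc_w$ with $k\ge1$ and $E_w,c_w\in\HF$. Let $V\subseteq S$ be a $W$-stable subgroup containing $R$. Suppose that all products $E_uE_v$ lie in $\bigoplus_wV\ps zE_w$, and that $H^1(W,S_W/V_W)=0$. Then there is $b\in\HF$ such that
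$$(1+z^kb)E'_w(1+z^kb)^{-1}=E_w+z^kc'_w\quad\text{with }\bar c'_w\in V_W\text{ for all }w.$$
\end{lemma}
\begin{proof}
Write $E'_uE'_v=\sum_wm_{uv}^wE'_w$ with $m_{uv}^w\in R\ps z$. Modulo $z$, the coefficient $m_{uv}^w$ is $1$ if $w=uv$ and $0$ otherwise. Therefore
$$E_uE_v-\sum_wm_{uv}^wE_w\equiv z^k(c_{uv}-c_uE_v-E_uc_v)\mod z^{k+1}.$$
The left side has coordinates in $V\ps z$, so $\bar c_{uv}-\bar c_u\de_v-\de_u\bar c_v\in V_W$. This says that $w\mapsto\bar c_w\de_w^{-1}$ is a $1$-cocycle with values in $S_W/V_W$. Hence there is $b$ with $\bar c_w\equiv\de_w\bar b-\bar b\de_w$ modulo $V_W$. Conjugation by $1+z^kb$ adds $\bar b\de_w-\de_w\bar b$ to $\bar c_w$.
\end{proof}

\begin{lemma}\label{lem:conj}
If $H^1(W,S_W/R[W])=0$, then any two finite Hecke subalgebras are conjugate by an element of $1+z\HF$.
\end{lemma}
\begin{proof}
Suppose that the subalgebras have bases $E_w$ and $E'_w$ that agree modulo $z^k$. This is true for $k=1$. By Lemma \ref{lem:step} with $V=R$, after conjugating the second subalgebra we have $E'_w\equiv E_w+z^k\sum_v r_{wv}E_v \bmod z^{k+1}$ with $r_{wv}\in R$. The elements on the right form a new basis of the first subalgebra. We iterate. The bases and the product of the conjugating elements converge $z$-adically.
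\end{proof}

For a ring extension $R\subseteq R'$, we denote by $S'$ and $\HF'$ the objects defined over $R'$.

\begin{lemma}\label{lem:descent}
Suppose that $H^1(W,S'_W/(S+R')_W)=0$. If $\HF'$ has a finite Hecke subalgebra, then so does $\HF$.
\end{lemma}
\begin{proof}
Suppose that a conjugate of the given subalgebra has a basis $E'_w\equiv E_w \bmod z^k$ with $E_w\in\HF$. For $k=1$ we can take $E_w=T_{I_w}$. The $E_w$ form a basis of $\HF$ over $S\ps z$, so Lemma \ref{lem:step} applies to $\HF'$ with $V=S+R'$. After a further conjugation,
$$E'_w\equiv E_w+z^k\sum_v(f_{wv}+r_{wv})E_v\mod z^{k+1},\qquad f_{wv}\in S,\ r_{wv}\in R'.$$
Replace $E_w$ by $E_w+z^k\sum_v f_{wv}E_v$ and $E'_w$ by $E'_w-z^k\sum_v r_{wv}E'_v$. The congruence then holds modulo $z^{k+1}$.

In the limit we obtain a finite Hecke subalgebra of $\HF'$ with a basis contained in $\HF$. Its structure constants and the coordinates of $1$ lie in $S\ps z\cap R'\ps z=R\ps z$.
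\end{proof}

We say that $F$ is \textit{of multiplicative type} if there is $\phi(x)\in1+xR\ps x$ with $\phi'(0)\in R^\times$ and $\phi(x+_Fy)=\phi(x)\phi(y)$. We then put $e^\la=\phi(x_\la)$ and $q=\phi(z)$. This identifies $S$ with the completion of the group ring $R[\La]$ at its augmentation ideal. Define
\begin{equation}\label{eq:DL}
\eta_\al=\frac{e^\al-q}{e^\al-1}\in(1+zS\ps z)\,\zeta_\al,\qquad \tau_i=q+\eta_{\al_i}(\de_i-1)\in\HF .
\end{equation}
The $\tau_i$ are the classical Demazure--Lusztig operators. They satisfy the braid relations and $(\tau_i-q)(\tau_i+1)=0$; see \cite{Lus85} and \cite{Lus}. Since $\tau_i\equiv\de_i\bmod z$, the products $\tau_w$ span a finite Hecke subalgebra $H_q$, which is the Iwahori--Hecke algebra of $W$ over $R\ps z$.

\begin{lemma}\label{lem:mult}
If $R$ is torsion free and $F$ is of multiplicative type, then for any root datum every finite Hecke subalgebra is conjugate to $H_q$ by an element of $1+z\HF$.
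\end{lemma}
\begin{proof}
As $R[W]$ is a direct summand of the $W$-module $S_W$, it suffices to show $H^1(W,S_W)=0$. Conjugation permutes the basis of $M=\Z[\La\rtimes W]$, so $H^1(W,M)=0$. The cochain complex of $M$ consists of finitely generated modules over the noetherian ring $Z=\Z[\La]^W$.

Let $J$ be the augmentation ideal of $Z$. The element $e^\la-1$ is a root of $\prod_w(X-e^{w\la}+1)$, so its $|W|$-th power lies in $J\Z[\La]$. Hence $S_W=\varprojlim_k R\otimes M/J^kM$. By the Artin--Rees lemma and the flatness of $R$ over $\Z$, this operation is an exact functor on finitely generated $Z$-modules. So $H^1(W,S_W)=0$.
\end{proof}

\section{Structure theorem of the formal affine Hecke algebra}

In this section we apply descent to the universal FGL. Let $\KK=\Z[\beta^{\pm1},b_1,b_2,\dots]$ and $b(x)=x+b_1x^2+b_2x^3+\cdots$. Transporting the law $x+y-\beta xy$ along $b$ gives an FGL over $\KK$. It is of multiplicative type, with $\phi(x)=1-\beta b^{-1}(x)$. Its classifying map $\LL\to\KK$ is the Hurewicz map $\pi_*(MU)\to K_*(MU)$.

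\begin{theorem}[Hattori \cite{Ha}, Stong \cite{St}; see {\cite[Part II, \S14]{Ad}}]\label{thm:HS}
The map $\LL\to\KK$ is injective and its cokernel is a torsion-free abelian group.
\end{theorem}

The same is then true of $\LL_A\to\KK_A$, for any subring $A\subseteq\Q$.

We define the \textit{standard lattice} $\La_0$ of $\Sigma$ as a direct sum over the irreducible components. A component of type $A_{l-1}$ contributes the lattice $\Z^l$ of $GL_l$, and any other component contributes its root lattice. Thus $\La_r$ is a direct summand of $\La_0$, and only bad primes divide the order of the cokernel of $\La_0\to\La_w$.

\begin{lemma}\label{lem:perm}
Suppose that the bad primes are invertible in $A$. Then there is a subgroup $U\subseteq W$, of index invertible in $A$, that permutes a basis of $\La_{0,A}$.
\end{lemma}
\begin{proof}
We may assume $\Sigma$ irreducible. In types $A_{l-1}$, $B_l$, $C_l$, $D_l$ we have $\La_{0,A}=A^l$, and we take $U=\fS_l$, of index $1$, $2^l$, $2^l$, $2^{l-1}$ respectively. In types $G_2$ and $F_4$ we take $U=1$.

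The root lattice $E_l$ is the orthogonal complement of $3\varepsilon_0-\varepsilon_1-\dots-\varepsilon_l$ in $\Z^{1,l}$. Its simple roots are $\varepsilon_0-\varepsilon_1-\varepsilon_2-\varepsilon_3$ and $\varepsilon_j-\varepsilon_{j+1}$ for $1\le j<l$. After inverting $3$, the vectors $\varepsilon_0-3\varepsilon_j$ form a basis, and $U=\fS_l$ permutes it. The index is $2^33^2$, $2^63^2$ and $2^73^35$ for $l=6,7,8$.
\end{proof}

\begin{lemma}\label{lem:H1}
Let $R\subseteq R'$ be $A$-algebras. Suppose that a subgroup $U\subseteq W$ of index invertible in $A$ permutes a basis of $\La_A$.
\begin{itemize}
\item[(1)] If $R$ is torsion free, then $H^1(W,S_W/R[W])=0$.
\item[(2)] If $R'/R$ is torsion free, then $H^1(W,S'_W/(S+R')_W)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Restriction to $U$ is injective on these groups. Use the given basis as coordinates in $S$ and $S'$, and let $Y$ be the set of pairs consisting of a nonconstant monomial and an element of $W$. As a $U$-module, the coefficient module is the group of all functions $Y\to D$, where $D=R$ in (1) and $D=R'/R$ in (2). By Shapiro's lemma, its $H^1$ is the product over the orbits of the groups $\operatorname{Hom}(U_y,D)$. These vanish because $D$ is torsion free.
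\end{proof}

Let $A$ be obtained from $\Z$ by inverting the bad primes, and consider the universal FGL over $\LL_A$ and the lattice $\La_0$. Over $\KK_A$ we have the subalgebra $H_q$. By Theorem \ref{thm:HS} and Lemmas \ref{lem:H1} and \ref{lem:descent}, there is a finite Hecke subalgebra $H^{\mathrm{un}}$ over $\LL_A$. By Lemmas \ref{lem:H1} and \ref{lem:conj}, it is unique up to conjugation.

\begin{definition}
Let $F$ be an FGL over a ring $R$ in which the bad primes are invertible. The \textit{Hecke algebra of $W$ and $F$} is
$$H_F(W)=R\ps z\otimes_{\LL_A\ps z}H^{\mathrm{un}}.$$
\end{definition}

\begin{theorem}\label{thm:main}
Let $F$ be any FGL over $R$, and suppose that $\bbb$ is invertible in $R$.
\begin{itemize}
\item[(1)] The algebra $\HF$ has a finite Hecke subalgebra isomorphic to $H_F(W)$. Thus multiplication is a bijection
$$S\ps z\otimes_{R\ps z}H_F(W)\longrightarrow\HF .$$
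\item[(2)] Suppose moreover that $R$ is torsion free and that the order of the torsion subgroup of $\La/\La_r$ is invertible in $R$. Then all finite Hecke subalgebras are conjugate under $1+z\HF$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $A\subseteq\Q$ be generated by the inverses of the primes invertible in $R$.

(1) The map $\La_A\to\La_{w,A}$ is surjective, and $\La_r$ is a direct summand of $\La_0$. So the identity of $\La_{r,A}$ extends to a linear map $j:\La_{0,A}\to\La_A$ commuting with the maps to $\La_{w,A}$. It preserves the roots and the pairings with the coroots, so it is $W$-equivariant. It therefore induces a homomorphism from the formal affine Hecke algebra of $\La_0$ to that of $\La$, sending $T_i$ to $T_i$. The image of a basis of $H_F(W)$ lifts the $\de_w$, and so it is a basis of a finite Hecke subalgebra.

(2) Now $\La_{r,A}$ is also a direct summand of $\La_A$, so the same argument gives $j':\La_A\to\La_{0,A}$. The image of $1-jj'$ is killed by all coroots, so it lies in $\La_A^W$. Hence $\La_A$ is a $W$-equivariant retract of $(\La_0\oplus\La^W)_A$. By functoriality, $S_W/R[W]$ is a retract of the corresponding module for $\La_0\oplus\La^W$. Its $H^1$ vanishes by Lemmas \ref{lem:perm} and \ref{lem:H1}, and Lemma \ref{lem:conj} applies.
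\end{proof}

\begin{example}
By uniqueness in the torsion-free case and base change, $H_F(W)$ is the group ring $R\ps z[W]$ for the additive law, and it is $H_q$ with $q=1-z$ for the law $x+y-xy$. The FGL of the Weierstrass curve gives an elliptic Hecke algebra of $\fS_l$, free of rank $l!$ over $\Z[a_1,a_2,a_3,a_4,a_6]\ps z$.
\end{example}

\section{Hecke algebra of a formal group law}

In this section we transfer properties of $H_q$ to $H_F(W)$. We first fix notation that is also used in Section 6.

By the \textit{universal case} we mean $R=\LL_A$ and $R'=\KK_A$, for some subring $A\subseteq\Q$. Let $H$ be a finite Hecke subalgebra, with basis $\{E_w\}$. Write $H'$, $H_\Q$ and $H'_\Q$ for its extensions to $R'\ps z$, $R_\Q\ps z$ and $R'_\Q\ps z$. Theorem \ref{thm:HS} and Lemma \ref{lem:mult} give
\begin{equation}\label{eq:cap}
R'\ps z\cap R_\Q\ps z=R\ps z,\qquad H'=gH_qg^{-1}\quad\text{for some } g\in1+z\HF'.
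\end{equation}
Since $W$ has no higher cohomology over $\Q$, there is an isomorphism $R_\Q\ps z[W]\cong H_\Q$ which is the identity modulo $z$, and it is unique up to an inner automorphism. Each irreducible character $\chi$ of $W$ thus gives a trace $\chi$ on $H_\Q$ and a central idempotent $e_\chi\in H_\Q$. Over $R'_\Q\ps z$ these correspond to the usual characters and idempotents of $H_q$.

Let $d_i$ be the degrees of $W$, and put
$$\langle n\rangle=\frac{n\cdot_Fz}{z},\qquad P_F=\prod_i\langle d_i\rangle .$$
For $d\ge2$, put $\Phi^F_d=\langle p^k\rangle/\langle p^{k-1}\rangle\in\LL\ps z$ if $d=p^k$ is a prime power, and $\Phi^F_d=1$ otherwise. Over $R'$ we have $q^n=\phi(n\cdot_Fz)$. So, up to factors in $1+zR'\ps z$, the elements $\langle n\rangle$, $P_F$ and $\Phi_d^F$ equal $(q^n-1)/(q-1)$, the Poincar\'e polynomial $P_W(q)$ and the cyclotomic polynomial $\Phi_d(q)$.

We use the following facts about the generic Iwahori--Hecke algebra \cite[Chapters 8--11]{GP}. Its cocenter is free, with basis $\{\tau_{w_C}\}$, where $w_C$ is an element of minimal length in the conjugacy class $C$. It splits over $\Q(q^{1/2})$, and over $\Q(q)$ if all components have type $A$. The coefficient of $\tau_1$ is a symmetrizing trace $\tr_q=\sum_\chi\chi/c_\chi^q$, and
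$$c^q_\chi=f_\chi\, q^{-a_\chi}\prod_{d\ge2}\Phi_d(q)^{m_{\chi,d}} .$$
Here $f_\chi$ is a positive integer divisible only by bad primes, and the product divides $P_W(q)$.

\begin{theorem}\label{thm:schur}
Suppose that the bad primes are invertible in $R$.
\begin{itemize}
\item[(1)] The algebra $H_F(W)$ has traces $\chi$ lifting the irreducible characters of $W$, and a symmetrizing trace $\tr$ lifting the standard one. They come from the universal case, in which
$$\tr=\sum_\chi\frac{\chi}{c_\chi},\qquad c_\chi\in(1+zR\ps z)\,f_\chi\prod_{d\ge2}(\Phi_d^F)^{m_{\chi,d}} .$$
\item[(2)] Let $R\ps z\to K$ be a homomorphism to a field. Then $K\otimes H_F(W)$ is semisimple if and only if $P_F\neq0$ in $K$. In that case the orthogonal idempotents $e_\chi=c_\chi^{-1}\sum_w\chi(E_w)E_w^\vee$ form a basis of its center, where $\{E_w^\vee\}$ is the basis dual to $\{E_w\}$ with respect to $\tr$.
\end{itemize}
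\end{theorem}
\begin{proof}
We work in the universal case, with $H=H^{\mathrm{un}}$.

(1) Either $2\in A^\times$ or all components have type $A$. So the Iwahori--Hecke algebra over the normal domain $A\ps{q-1}$ splits over the fraction field, and its characters and central characters take values in $A\ps{q-1}$. Its center is dual to its cocenter, and therefore commutes with base change. Hence the characters and central characters of $H'$ take values in $R'\ps z$. By \eqref{eq:cap}, $\chi(H)\subseteq R\ps z$.

The cocenters of $H'$, $H_\Q$ and $H'_\Q$ are free, and reduction modulo $z$ shows that the $E_{w_C}$ form a basis of each. So each algebra has a unique trace $\tr$ with $\tr(E_1)=1$ and $\tr(E_{w_C})=0$ for $C\ne\{1\}$. By \eqref{eq:cap}, $\tr(H)\subseteq R\ps z$. Modulo $z$ this is the standard trace of $R[W]$, so it is symmetrizing. On $H_\Q$ it has the form $\sum\chi/c_\chi$ with $c_\chi\in R_\Q\ps z^\times$.

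On $H'\cong H_q$ we have $\tr(h)=\tr_q(ch)$ for a central element $c\equiv1\bmod z$. Thus $c_\chi/c_\chi^q\in1+zR'\ps z$. The quotient of $c_\chi$ by $f_\chi\prod_d(\Phi^F_d)^{m_{\chi,d}}$ therefore lies in both $1+zR'\ps z$ and $R_\Q\ps z$, which proves (1). In the same way, each $c_\chi$ divides $P_F$ in $R\ps z$, and $c_{\mathrm{triv}}$ is a unit times $P_F$.

(2) The formula for $e_\chi$ and the identity
\begin{equation}\label{eq:schur}
\sum_wE_waE_w^\vee=\sum_\chi c_\chi\chi(a)e_\chi
\end{equation}
are the Schur relations in $H_\Q$. The element $C=c_{\mathrm{triv}}e_{\mathrm{triv}}$ lies in the center of $H$, and $\tr(C)=1$ and $C^2=c_{\mathrm{triv}}C$. If $P_F=0$ in $K$, then $C$ gives a nonzero central nilpotent element.

Now put $B=R\ps z[1/P_F]$. Then $e_\chi\in H_B$, and $H_Be_\chi$ is a finite projective $B$-algebra of positive rank. Its unit spans a direct summand, and $\tr$ is nondegenerate on it. So there is $a_\chi\in H_Be_\chi$ with $\tr(a_\chi)=1$, that is, $\chi(a_\chi)=c_\chi$. For $a=\sum c_\chi^{-2}a_\chi$ we get $\sum_w E_waE_w^\vee=1$. By Higman's criterion $H_B$ is separable, and so are its specializations. A central element $y$ of a specialization equals $\sum_w E_w(ay)E_w^\vee$, which lies in the span of the $e_\chi$ by \eqref{eq:schur}.
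\end{proof}

For $W=\fS_l$ and a partition $\la$ of $l$, the classical hook formula and \eqref{eq:cap} give
\begin{equation}\label{eq:hook}
c_\la\in(1+zR\ps z)\prod_{h}\langle h\rangle ,
\end{equation}
where $h$ runs over the hook lengths of $\la$. In this case there is also an explicit description of the algebra.

\begin{prop}\label{prop:ev}
Let $\La=\bigoplus_{j=1}^l\Z\varepsilon_j$ be the lattice of $GL_l$, and let $\mathcal J\subseteq\HF$ be the two-sided ideal generated by $x_{\varepsilon_1}$. Then for every $R$ and $F$ we have $\HF=H_F(\fS_l)\oplus\mathcal J$. In particular $H_F(\fS_l)\cong\HF/\mathcal J$.
\end{prop}
\begin{proof}
Write $H=H_F(\fS_l)$. The equality $\HF=H+\sum_w\HF x_{\varepsilon_1}E_w$ holds modulo $z$, so it holds by completeness. We must show $H\cap\mathcal J=0$.

Consider first the universal case. The classical affine Hecke algebra has an evaluation homomorphism onto $H_q$, which is the identity on $H_q$ and sends $e^{\varepsilon_1}$ to $1$. It sends every $e^\la$ into $1+zH_q$, so it extends by continuity to $\HF'\to H_q$. This map kills $\mathcal J$ and sends $\{E_w\}$ to a basis. Hence $H\cap\mathcal J=0$.

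The projection $\ev:\HF\to H$ is thus a homomorphism. The elements $L_j=\ev(x_{\varepsilon_j})$ commute and lie in $zH$, with $L_1=0$, and
$$\ev\Big(\sum_wf_wE_w\Big)=\sum_wf_w(L_1,\dots,L_l)E_w .$$
This formula makes sense over any $R$. By linearity and continuity, its multiplicativity need only be checked on products of an $E_w$ and a monomial, where it follows from the universal case. So $H\cap\mathcal J=0$ in general.
\end{proof}

\begin{corollary}\label{cor:height}
Let $F$ have finite height $m$ over a field $k$ of characteristic $p$, and let $V$ be a discrete valuation ring dominating $k\ps z$. Then the $V$-algebra $V\otimes H_F(\fS_{p^2})$ determines $m$. If $m\ge2$, it is not isomorphic to the Iwahori--Hecke algebra of $\fS_{p^2}$ for any $q\in V$ with residue $1$.
\end{corollary}
\begin{proof}
By the Murnaghan--Nakayama rule, $\chi_\la$ takes the value $\pm1$ on a permutation whose cycle lengths are the diagonal hook lengths of $\la$. So $\sum_w\chi_\la(E_w)E_w^\vee$ is nonzero modulo $z$. By Theorem \ref{thm:schur}, the primitive central idempotents of the generic fiber have denominators exactly $c_\la$, up to units. The valuations of the $c_\la$ are therefore invariants of the algebra.

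The order of $\langle h\rangle$ in $k\ps z$ is $p^{m v_p(h)}-1$. A partition of $p^2$ has at most $p$ hook lengths divisible by $p$, since their number is its $p$-weight. A hook partition has one hook length $p^2$ and $p-1$ others divisible by $p$. By \eqref{eq:hook}, its $c_\la$ has order $(p^m-1)(p^m+p)$. Any other partition has no hook length $p^2$, so the order is at most $(p^m-1)p$, with equality for the $p\times p$ square. The ratio of the two largest distinct valuations is thus $1+p^{m-1}$.

For an Iwahori--Hecke algebra with $q\ne1$ of residue $1$, the same computation gives the ratio $2$. For $q=1$ the generic fiber is not semisimple.
\end{proof}

\begin{corollary}\label{cor:braid}
Suppose that $R$ is torsion free and maps to a field of characteristic $p$ over which $F$ has finite height at least $2$. Then for $GL_{p^2}$ there are no elements $\tau_i\in\HF$ with $\tau_i\equiv\de_i \bmod z$ that satisfy the braid relations and $(\tau_i-q)(\tau_i+1)=0$ for some $q\in1+zR\ps z$.
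\end{corollary}
\begin{proof}
Such elements would generate a finite Hecke subalgebra. It would be isomorphic to $H_F(\fS_{p^2})$ by Theorem \ref{thm:main}, contradicting Corollary \ref{cor:height}.
\end{proof}

This applies, for example, to the Weierstrass FGL and $GL_4$.

\section{Macdonald's formula and the converse theorem}

In this section we show that $\bbb$ has to be inverted. We work in the universal case of Section 5, with an arbitrary root datum and an arbitrary $A\subseteq\Q$, and we assume that a finite Hecke subalgebra $H$ is given.

Let $\ep:W\to\{\pm1\}$ be a character. It lifts to the character $\ep_q$ of $H_q$ with $\ep_q(\tau_i)=q$ if $\ep(s_i)=1$, and $\ep_q(\tau_i)=-1$ otherwise. Put
$$C^q_\ep=\sum_w\ep_q(\tau_w)q^{-\ell(w)}\tau_w .$$
Then $\tau_iC^q_\ep=C^q_\ep\tau_i=\ep_q(\tau_i)C^q_\ep$. Moreover $gC^q_\ep g^{-1}=c^q_\ep e_\ep$, where $c_\ep^q=\ep_q(C^q_\ep)$. Define
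$$\Sigma_\ep=\{\al\in\Sigma\mid\ep(s_\al)=-1\},\qquad \Psi_\ep=(\Sigma_+\cap\Sigma_\ep)\cup(\Sigma_-\setminus\Sigma_\ep).$$

\begin{lemma}\label{lem:sym}
There is an element $C_\ep\in H\cap R_\Q\ps ze_\ep$ that equals $gC^q_\ep g^{-1}$ up to a factor in $1+zR'\ps z$. It has the form $f_1\big(\sum_w\ep(w)\de_w\big)f_2$ with $f_1,f_2\in Q'\ps z$, and
$$f_1f_2=u_\ep\prod_{\al\in\Psi_\ep}\zeta_\al\qquad\text{for some }u_\ep\in1+zS\ps z .$$
\end{lemma}
\begin{proof}
Divide $gC^q_\ep g^{-1}$ by its $E_1$-coordinate, which lies in $1+zR'\ps z$. The result $C_\ep$ is also $e_\ep$ divided by its $E_1$-coordinate. So it lies in $H'\cap H_\Q=H$.

Next we recall the classical formula for $C^q_\ep$ (cf.\ \cite[\S5.5]{Ma2}). Let $\eta_\pm$ be the product of the $\eta_\al$ over $\Psi_\ep\cap\Sigma_\pm$. If $\ep(s_i)=1$, then \eqref{eq:DL} gives $\de_iC^q_\ep=C^q_\ep$, and $s_i$ fixes $\eta_+$. If $\ep(s_i)=-1$, then $\tau_i+1=(1+\de_i)\eta_{-\al_i}$ kills $C^q_\ep$, and $s_i$ fixes $\eta_{-\al_i}\eta_+$. In both cases left multiplication by $\de_i$ multiplies $\eta_+^{-1}C^q_\ep$ by $\ep(s_i)$. Hence $C^q_\ep=\eta_+\big(\sum_w\ep(w)\de_w\big)f$ for some $f$. Comparing the coefficients of $\de_{w_0}$ shows that $f$ is a power of $q$ times $\eta_-$.

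Since $\HF'=S'\ps zH_q=H_qS'\ps z$, we have $gC^q_\ep g^{-1}=v_1C^q_\ep v_2$ with $v_1,v_2\in1+zS'\ps z$. This proves the statement with $u_\ep\in1+zS'\ps z$.

Finally, $f_1f_2$ is the coefficient of the identity element in $C_\ep\in\HF$. So $Du_\ep\in S\ps z$, where $D$ is a product of elements $x_\al$ and $x_\al-z$. The lowest-degree form of $D$ is a nonzero polynomial with integer coefficients. As $R'/R$ is torsion free, multiplication by $D$ is injective on $S'\ps z/S\ps z$. Hence $u_\ep\in S\ps z$.
\end{proof}

The following is an analogue of Macdonald's formula \cite{Ma} for $P_W(q)$.

\begin{prop}\label{prop:mac}
Suppose that the universal FGL over $\LL_A$ admits a finite Hecke subalgebra, as it does when $\bbb\in A^\times$. Then for every FGL over an $A$-algebra there is $u\in1+zS\ps z$ such that
$$\sum_{w\in W}w\Big(u\prod_{\al\in\Sigma_+}\frac{x_\al-z}{x_\al}\Big)=\prod_i\frac{d_i\cdot_Fz}{z}.$$
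\end{prop}
\begin{proof}
It suffices to treat the universal case. Apply Lemma \ref{lem:sym} to the trivial character, and write $C_\ep=ce_\ep$. Then $c\in R_\Q\ps z$ and $c/P_W(q)\in1+zR'\ps z$, so $c/P_F\in1+zR\ps z$. On the other hand,
$$cC_\ep=C_\ep^2=\Big(\sum_ww(f_1f_2)\Big)C_\ep ,$$
so $c=\sum_ww(f_1f_2)$. Since $\Psi_\ep=\Sigma_-$, we can take $u=w_0(u_\ep)P_F/c$.
\end{proof}

We will test against the following laws \cite{LT}. Let $p$ be a prime and $m\ge1$. Let $K$ be a finite extension of the unramified extension of $\Q_p$ of degree $m$, containing the roots of $px+x^{p^m}$, and let $\OO$ be its ring of integers. There is an FGL $G_m$ over $\OO$ whose $p$-series is $px+x^{p^m}$. It has height $m$ over the residue field, and it agrees with $x+y$ in degrees less than $p^m$. Its $p$-torsion points form a group $G_m[p]\cong(\Z/p)^m$. The nonzero ones have valuation $1/(p^m-1)$, where $p$ has valuation $1$. If $p\notin A^\times$, then $\OO$ is an $A$-algebra.

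\begin{lemma}\label{lem:torsion}
If $H$ exists, then $\ttt\in A^\times$.
\end{lemma}
\begin{proof}
Suppose that $p\mid\ttt$ and $p\notin A^\times$. Apply Proposition \ref{prop:mac} to $F=G_m$ with $p^m>N+1$, and write $u\prod_{\al\in\Sigma_+}(x_\al-z)=\sum_kf_kz^k$. The coefficient of $z^k$ in $P_F$ is then
$$a_k=\sum_ww\Big(f_k\Big/\prod_{\al\in\Sigma_+}x_\al\Big)\in\OO .$$
A basis of $\La$ identifies $S$ with the completed symmetric algebra of $\La$ over $\OO$. Up to terms of order at least $p^m$, we have $x_\al=\al$, and the action of $W$ is the linear one. So in the fraction field of $S$, the difference $a_k-\partial(f_k)$ has order at least $p^m-1-N>0$. Therefore $a_k$ is the constant term of the power series $\partial(f_k)$, which lies in $\ttt\OO$. Hence $p$ divides $P_F$. This is impossible, because $G_m$ has finite height.
\end{proof}

By the table in Section 2, two kinds of bad primes remain.

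\begin{lemma}\label{lem:lacing}
Suppose that $\Sigma$ has a component $\Sigma_1$ of type $C_l$, $l\ge2$, and $p=2$, or a component $\Sigma_1$ of type $G_2$ and $p=3$. If $H$ exists, then $p\in A^\times$.
\end{lemma}
\begin{proof}
Suppose that $p\notin A^\times$. By Lemma \ref{lem:torsion}, $p\nmid\ttt$. Let $\ep$ be the character for which $\Sigma_\ep$ is the set of short roots of $\Sigma_1$. Let $W^\circ$ be the Weyl group of $\Sigma^\circ=\Sigma\setminus\Sigma_\ep$, and let $\Gamma$ be generated by the $s_i$ with $\al_i\in\Sigma_\ep$. Then $\Gamma$ is $\fS_l$ or $\fS_2$, it preserves $\Sigma^\circ_+$, and $W=W^\circ\rtimes\Gamma$. Let $e\in H_\Q$ be the central idempotent lifting $|W^\circ|^{-1}\sum_{w\in W^\circ}\de_w$.

\textit{Step 1: we have $C_\ep=phe$ for some $h\in H$.}
There is a surjection $\rho:H_q\to H_q(\Gamma)$ that fixes $\tau_i$ for $s_i\in\Gamma$ and sends the other $\tau_i$ to $q$. It is well defined because the braid relations between the two kinds of generators have even length. We have $\rho(C^q_\ep)=bC_\Gamma$, where $C_\Gamma$ is the corresponding element of $H_q(\Gamma)$ and $b\in\Z[q^{\pm1}]$. Applying $\ep_q$ gives $c^q_\ep=bP_\Gamma(q^{-1})$.

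The element $c^q_\ep$ is the two-parameter Poincar\'e polynomial at $(q,q^{-1})$. By \cite{Ma}, the factor contributed by $\Sigma_1$ is
$$P_{\fS_l}(q^{-1})\prod_{j=0}^{l-1}(1+q^{1-j})\quad\text{for }C_l,\qquad 3(1+q)(1+q^{-1})\quad\text{for }G_2 .$$
It is divisible by $p$, so $p$ divides $b$.

Under $H'\cong H_q$, the map $\rho$ sends $e$ to an idempotent congruent to $1$ modulo $z$, hence to $1$. By comparison of ranks, it identifies $H'_\Q e$ with the extension of $H_q(\Gamma)$ to $R'_\Q\ps z$, and $H'e$ with $H_q(\Gamma)$. Thus $C_\ep=C_\ep e\in pH'e$. The elements $E_we$, $w\in\Gamma$, form a basis of each of $H'e$, $H_\Q e$ and $H'_\Q e$. By \eqref{eq:cap}, the coordinates of $p^{-1}C_\ep$ in this basis lie in $R\ps z$.

\textit{Step 2: a module on which $e$ is the identity.}
We now specialize to $F=G_m$ over $\OO$, with $m$ large. The quotient of the weight lattice of $\Sigma_1$ by the span of its long roots is $(\Z/2)^l$ or $\Z/3$. The group $\Gamma$ acts faithfully on it, and $\La$ maps onto it because $p\nmid\ttt$. Embedding it in $G_m[p]$, we obtain a homomorphism $\theta:\La\to G_m[p]$. It vanishes on $\Sigma^\circ$ and on no root of $\Sigma_\ep$. It is invariant under $W^\circ$, and the maps $\theta\circ w$ for $w\in\Gamma$ are distinct.

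Let $\nu=\sum_{\al\in\Sigma^\circ_+}\al^\vee$. Define a continuous homomorphism $\xi:S\ps z\to\OO\ps y$ by
$$\xi(x_\la)=\theta(\la)+_F\nu(\la)\cdot_Fy,\qquad \xi(z)=2\cdot_Fy ,$$
and put $\xi_w=\xi\circ w$. We have $\xi(x_\al)\ne0$ for every root. The stabilizer of $\nu$ in $W$ is $\Gamma$, so the $\xi_w$, $w\in W$, are distinct.

The algebra $\HF$ acts on $\tilde S=K\ps y\otimes_{\OO\ps z}S\ps z$. Consider the map
$$(\xi_w)_{w\in\Gamma}:\tilde S\longrightarrow M=K\ps y^{\Gamma}.$$
Modulo $y$ it is evaluation at distinct $K$-points, so it is surjective. For $w\in\Gamma$ we have
$$\xi_w(T_if)=\xi_w(f)+\xi(\zeta_{w\al_i})\big(\xi_{ws_i}(f)-\xi_w(f)\big).$$
If $s_i\in\Gamma$, then $ws_i\in\Gamma$. Otherwise $w\al_i$ is a simple root of $\Sigma^\circ$, so $\nu(w\al_i)=2$ and $\xi(\zeta_{w\al_i})=0$. The kernel of the map is therefore a submodule, and $M$ is a module over $H$, hence over $H_\Q$. The group $W^\circ$ acts trivially on $M/yM$, so the idempotent $e$ is the identity on $M$. By Step 1,
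\begin{equation}\label{eq:div}
\xi(C_\ep f)=p\,\xi(hf)\in p\,\OO\ps y\qquad\text{for all }f\in\OO\ps y\otimes_{\OO\ps z}S\ps z .
\end{equation}

\textit{Step 3: the contradiction.}
For each $w\ne1$ choose $\la_w$ with $\xi_w(x_{\la_w})\neq\xi(x_{\la_w})$, and let $f=\prod_{w\ne1}\big(x_{\la_w}-\xi_w(x_{\la_w})\big)$. Then $\xi_w(f)=0$ for $w\neq1$, so Lemma \ref{lem:sym} gives
$$\xi(C_\ep f)=\xi(u_\ep)\,\xi(f)\prod_{\al\in\Psi_\ep}\xi(\zeta_\al).$$
The element $\xi(u_\ep)$ is a unit. By \eqref{eq:div}, $p$ divides
$$\prod_{w\ne1}\big(\xi(x_{\la_w})-\xi_w(x_{\la_w})\big)\prod_{\al\in\Psi_\ep}\xi(x_\al-z).$$
All factors are nonzero, because for $\al\in\Psi_\ep$ either $\theta(\al)\ne0$ or $\nu(\al)<0$. Each factor is a unit times $t+_Fk\cdot_Fy$, with $t\in G_m[p]$ and $k\in\Z$. The minimum of the valuations of the coefficients is a valuation on $\OO\ps y$. On such a factor it is $0$ if $k\ne0$, and $1/(p^m-1)$ if $k=0$. Hence $1\le(|W|+N)/(p^m-1)$, which is false for large $m$.
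\end{proof}

\begin{theorem}\label{thm:converse}
For any root datum and any subring $A\subseteq\Q$, the following are equivalent.
\begin{itemize}
\item[(1)] The bad primes and the torsion index are invertible in $A$.
\item[(2)] The algebra $\HF$ has a finite Hecke subalgebra for every FGL over an $A$-algebra.
\item[(3)] The algebra $\HF$ has a finite Hecke subalgebra for the universal FGL over $\LL_A$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem \ref{thm:main} shows that (1) implies (2), and (3) is a special case of (2). By Lemmas \ref{lem:torsion} and \ref{lem:lacing} and the table in Section 2, (3) implies (1).
\end{proof}

\begin{remark}
An individual FGL may admit a finite Hecke subalgebra without condition (1), as the additive and multiplicative laws do. We do not determine all such laws. In particular, the proof above uses large heights, and does not show that (1) is necessary for the Weierstrass FGL.
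\end{remark}

\begin{thebibliography}{HMSZ}

\bibitem[Ad]{Ad} J. F. Adams, \textit{Stable homotopy and generalised homology}, University of Chicago Press, 1974.

\bibitem[BE]{BE} P. Bressler and S. Evens, \textit{The Schubert calculus, braid relations, and generalized cohomology}, Trans. Amer. Math. Soc. 317 (1990), 799--811.

\bibitem[CPZ]{CPZ} B. Calm\`es, V. Petrov and K. Zainoulline, \textit{Invariants, torsion indices and oriented cohomology of complete flags}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 405--448.

\bibitem[CZZ]{CZZ} B. Calm\`es, K. Zainoulline and C. Zhong, \textit{A coproduct structure on the formal affine Demazure algebra}, arXiv:1209.1676.

\bibitem[CZZ2]{CZZ2} B. Calm\`es, K. Zainoulline and C. Zhong, \textit{Push-pull operators on the formal affine Demazure algebra and its dual}, arXiv:1312.0019.

\bibitem[Dem]{Dem} M. Demazure, \textit{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. 21 (1973), 287--301.

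\bibitem[DM]{DM} S. K. Devalapurkar and M. L. Misterka, \textit{Generalized $n$-series and de Rham complexes}, arXiv:2304.04739.

\bibitem[GP]{GP} M. Geck and G. Pfeiffer, \textit{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[Ge]{Ge} M. Gerstenhaber, \textit{On the deformation of rings and algebras}, Ann. of Math. 79 (1964), 59--103.

\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov and E. Vasserot, \textit{Residue construction of Hecke algebras}, Adv. Math. 128 (1997), 1--19.

\bibitem[Ha]{Ha} A. Hattori, \textit{Integral characteristic numbers for weakly almost complex manifolds}, Topology 5 (1966), 259--280.

\bibitem[HMSZ]{HMSZ} A. Hoffnung, J. Malag\'on-L\'opez, A. Savage and K. Zainoulline, \textit{Formal Hecke algebras and algebraic oriented cohomology theories}, arXiv:1208.4114.

\bibitem[Le]{Le} M.-A. Leclerc, \textit{The hyperbolic formal affine Demazure algebra}, arXiv:1505.05097.

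\bibitem[LT]{LT} J. Lubin and J. Tate, \textit{Formal complex multiplication in local fields}, Ann. of Math. 81 (1965), 380--387.

\bibitem[Lu1]{Lus85} G. Lusztig, \textit{Equivariant $K$-theory and representations of Hecke algebras}, Proc. Amer. Math. Soc. 94 (1985), 337--342.

\bibitem[Lu2]{Lus} G. Lusztig, \textit{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989), 599--635.

\bibitem[Ma1]{Ma} I. G. Macdonald, \textit{The Poincar\'e series of a Coxeter group}, Math. Ann. 199 (1972), 161--174.

\bibitem[Ma2]{Ma2} I. G. Macdonald, \textit{Affine Hecke algebras and orthogonal polynomials}, Cambridge University Press, 2003.

\bibitem[St]{St} R. E. Stong, \textit{Relations among characteristic numbers I}, Topology 4 (1965), 267--281.

\bibitem[ZZ]{ZZ} G. Zhao and C. Zhong, \textit{Geometric representations of the formal affine Hecke algebra}, arXiv:1406.1283.

\bibitem[Zh]{Zh} C. Zhong, \textit{On the formal affine Hecke algebra}, arXiv:1301.7497.

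\end{thebibliography}

\end{document}
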